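\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\PCay}{\mathrm{PCay}}
\newcommand{\Stab}{\mathrm{Stab}}

\title{A Short Proof that Vertex Transitive Graphs\\ have Presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Wendland proved that every countable, connected, vertex transitive graph has a partite presentation. We give a short, self-contained proof, which needs no countability assumption. The crucial step, finding a perfect matching, comes down to comparing one finite matching with its image under one automorphism.

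The same argument yields both the theorem of Godsil and Royle on matchings in finite vertex transitive graphs and its extension to infinite graphs.
\end{abstract}

\section{Introduction}

A group presentation describes a Cayley graph by listing words that spell closed walks at every vertex. Georgakopoulos \& Wendland \cite{GW20} introduced \emph{partite presentations}, in which the vertices fall into classes and each class has its own list of words. Their main result is the countable case of the following.

\begin{thm}\label{main}
Every connected vertex transitive graph has a partite presentation.
\end{thm}

Loops, parallel edges and infinite degrees are all allowed. Connectedness is implicit in \cite{GW20}, since the graph defined by a presentation is always connected.

To see where the difficulty lies, consider a cubic graph. Each generator of a presentation labels a spanning subgraph that is either 2-regular or a perfect matching, and so a cubic graph with no perfect matching has no presentation. Any proof of Theorem~\ref{main} must therefore use transitivity to produce perfect matchings when the degree is odd. For finite graphs, \cite{GW20} quotes Godsil \& Royle \cite[Theorem~3.5.1]{GR01}. For infinite graphs it relies on the countable case of the next statement, which is the subject of its appendix by Hamann \& Wendland.

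\begin{thm}\label{matching}
Every infinite, connected, vertex transitive graph has a perfect matching.
\end{thm}

Several proofs of this are known for locally finite graphs. The shortest we know is that of Cs\'oka \& Lippner \cite[Theorem~1.2]{CL17}, obtained jointly with Ab\'ert and Terpai. They uncross minimum cuts to determine the edge-connectivity of the graph, and then apply Tutte's 1-factor theorem to an auxiliary finite graph. Leemann \cite{Lee15,Lee16} uses results of Aharoni on infinite matchings, and Bencs \& M\'esz\'aros \cite{BM20} use the matching measure. Hamann \& Wendland order the matchings by means of an exhaustion of the graph, find a maximal one by Zorn's lemma, and then adapt the finite proof, which is essentially that of Gallai's lemma (see \cite[Chapter~3]{LP86}).

Our contribution is to replace all this, and the finite theorem too, by the proof of Lemma~\ref{key}. We take a smallest set of vertices that no matching covers, use an automorphism to move one of its vertices across an edge leaving the set, and switch along a single alternating path. The argument uses no edge-connectivity, no form of the theorems of Tutte or Gallai, and no notion of a maximum matching. It is given in Section~\ref{sec match}, which does not depend on the definition of a presentation.

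The switch itself is classical: it appears in the usual proof of Gallai's lemma, and in the proof that the vertex sets covered by matchings form a matroid \cite{EF65}. The reduction to covering finite sets is also the one used in \cite{CL17}. What we have not seen elsewhere is the application of the switch to a smallest uncoverable set and its translate.

In Section~\ref{sec pres} we deduce Theorem~\ref{main}. There we follow the plan of \cite{GW20}, which for locally finite graphs also underlies the work of Gross \cite{Gro77} and Leemann \cite{Lee15} on Schreier graphs: split the edge set into 1-factors and 2-factors, and use these as generators. We prove every step, so that no result of matching theory is assumed.

\section{Preliminaries}

\subsection{Graphs and matchings}

Each edge of a graph $\Gamma$ gives rise to two \emph{directed edges} $e$ and $e^{-1}$, and a loop contributes 2 to the degree of its vertex. We call $\Gamma$ \emph{simple} if it has no loops or parallel edges, and \emph{vertex transitive} if its automorphism group acts transitively on $V(\Gamma)$. Note that the components of a vertex transitive graph are vertex transitive.

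A \emph{$k$-factor} is a $k$-regular spanning subgraph. The components of a 2-regular graph are cycles (possibly of length 1 or 2) and double rays, so it can be oriented with exactly one edge entering and one edge leaving each vertex. An edge-colouring is \emph{proper} if no two edges of the same colour share a vertex.

A \emph{matching} is a set of pairwise disjoint edges, none of them a loop. It \emph{covers} the end-vertices of its edges and \emph{misses} all other vertices. It is \emph{perfect} if it misses no vertex, that is, if it is the edge set of a 1-factor. We call a set of vertices \emph{coverable} if some finite matching covers all its elements. We write $\oplus$ for the symmetric difference of edge sets.

\subsection{Partite presentations}

We recall the definition from \cite[Section~5.1]{GW20}. Words act on the right, so that they are read along walks from left to right.

\begin{defn}\label{def pp}
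A \emph{partite presentation} $P=\langle X\mid\sU\mid\sI\mid\phi\mid\sR\rangle$ is given by
\begin{enumerate}
\item a set $X$ of vertex classes;
\item a set $\sS$ of generators, the disjoint union of $\sU$ and $\sI$, with associated group $MF_P:=\langle\sS\mid s^2,\ s\in\sI\rangle$;
\item a permutation $\phi(s)$ of $X$ for each $s\in\sS$, which is an involution without fixed points if $s\in\sI$, such that the action of $MF_P$ on $X$ defined by $x\cdot s:=\phi(s)(x)$ is transitive; and
\item a family $\sR=(\sR_x)_{x\in X}$ of relator sets, where $\sR_x$ is a subset of the stabiliser $\Stab(x)\leq MF_P$.
\end{enumerate}
\end{defn}

The \emph{presentation graph} $C(P)$ has vertex set $X$. For every $x\in X$ and $t\in\sS\cup\sS^{-1}\subset MF_P$ it has a directed edge $(x,t)$ from $x$ to $x\cdot t$, labelled $t$, whose inverse is $(x\cdot t,t^{-1})$. For every $x\in X$ and $r\in\sR_x$, attach a 2-cell along the closed walk that starts at $x$ and spells the reduced word of $r$. The result is the \emph{presentation complex} $\sC(P)$, and the 1-skeleton of its universal cover is denoted by $\PCay(P)$. A graph \emph{has a partite presentation} if it is isomorphic to $\PCay(P)$ for some $P$.

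\section{Perfect matchings in transitive graphs}\label{sec match}

\subsection{Covering finite sets}

The following lemma is the heart of the paper.

\begin{lem}\label{key}
Let $\Gamma$ be a connected vertex transitive graph. Then every finite set $A\subsetneq V(\Gamma)$ is coverable.
\end{lem}
\begin{proof}
Suppose that $A$ is a smallest counterexample. Then $A\neq\emptyset$, and since $\Gamma$ is connected there is an edge $uv$ with $u\in A$ and $v\notin A$. Let $M$ be a finite matching covering $A\setminus\{u\}$; it must miss $u$. Pick an automorphism $g$ with $g(u)=v$. Then $N:=g(M)$ covers $g(A)\setminus\{v\}$ and misses $v$, and $g(A)$ is not coverable either.

As $N$ misses $v$, the component of $v$ in the graph $(V(\Gamma),M\oplus N)$ is a finite, possibly trivial, path $Q$ starting at $v$. Its edges lie alternately in $M$ and $N$, beginning with $M$. Its last vertex is missed by $N$ if its length is odd, and by $M$ if its length is even (Figure~\ref{fig}).

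If $Q$ has odd length, then $N\oplus E(Q)$ is a matching that covers $v$ and every vertex covered by $N$. Thus it covers $g(A)$, a contradiction.

If $Q$ has even length, then $M\oplus E(Q)$ is a matching that misses $v$ and covers every other vertex covered by $M$. In particular it covers $A\setminus\{u\}$, because $v\notin A$. Since $A$ is not coverable, it misses $u$. But then adding the edge $uv$ gives a matching covering $A$, again a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.2]
\draw[dotted,thick] (-1,1.2)--(0,1.2);
\draw[very thick] (0,1.2)--(1,1.2) (2,1.2)--(3,1.2);
\draw[dashed] (1,1.2)--(2,1.2);
\foreach \x in {-1,0,1,2,3} \node[circle,fill=black,scale=0.4] at (\x,1.2) {};
\node at (-1,1.5) {$u$};
\node at (0,1.5) {$v$};
\node[right] at (4.4,1.2) {$g(A)$ is coverable};
\draw[dotted,thick] (-1,0)--(0,0);
\draw[very thick] (0,0)--(1,0) (2,0)--(3,0);
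\draw[dashed] (1,0)--(2,0) (3,0)--(4,0);
\foreach \x in {-1,0,1,2,3,4} \node[circle,fill=black,scale=0.4] at (\x,0) {};
\node at (-1,0.3) {$u$};
\node at (0,0.3) {$v$};
\node[right] at (4.4,0) {$A$ is coverable};
\end{tikzpicture}
\caption{The two cases of Lemma~\ref{key}, with $M$ in bold and $N$ dashed. The proof also allows $Q$ to end at $u$.}
\label{fig}
\end{figure}

\begin{cor}\label{locfin}
Let $\Gamma$ be a connected, locally finite, vertex transitive graph which is infinite or has even order. Then $\Gamma$ has a perfect matching.
\end{cor}
\begin{proof}
If $\Gamma$ is finite, then by Lemma~\ref{key} some matching misses at most one vertex, and by parity it misses none.

Suppose $\Gamma$ is infinite. For each vertex $x$, consider the sets of non-loop edges that contain exactly one edge at $x$. As $x$ has finite degree, they form a closed subset $K_x$ of the compact space $\{0,1\}^{E(\Gamma)}$. By Lemma~\ref{key}, any finitely many of the $K_x$ have a common element. Hence all of them do, and such an element is a perfect matching.
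\end{proof}

\subsection{Infinite degree}

When the degree is infinite, a standard greedy construction suffices, and transitivity plays no role. For countable graphs take $\kappa=\aleph_0$, in which case the recursion below runs over $\mathbb{N}$.

\begin{lem}\label{greedy}
Let $\Gamma$ be a simple $\kappa$-regular graph, where $\kappa$ is an infinite cardinal. Then $E(\Gamma)$ can be partitioned into $\kappa$ perfect matchings.
\end{lem}
\begin{proof}
We may treat the components separately, so assume that $\Gamma$ is connected. Then it has $\kappa$ vertices and $\kappa$ edges. List all edges $e$ and all pairs $(x,i)\in V(\Gamma)\times\kappa$ in a single sequence of order type $\kappa$. We go through this list and build a proper edge-colouring with colour set $\kappa$. Each step colours at most one edge, so at every step fewer than $\kappa$ edges have been coloured.

At an edge $e$ that is still uncoloured, give $e$ a colour not used so far. At a pair $(x,i)$ such that no edge at $x$ has colour $i$ yet, choose one of the $\kappa$ neighbours $y$ of $x$ that is not incident with any coloured edge, and give $xy$ colour $i$. In the end every edge is coloured, and every colour occurs exactly once at every vertex.
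\end{proof}

\begin{proof}[Proof of Theorem~\ref{matching}]
Delete the loops, and keep just one edge from each class of parallel edges. The resulting simple graph is still connected and vertex transitive. Apply Corollary~\ref{locfin} if its degree is finite, and Lemma~\ref{greedy} otherwise.
\end{proof}

\section{Vertex transitive graphs admit partite presentations}\label{sec pres}

\subsection{Factorisations}

By a \emph{factorisation} of a graph we mean a partition of its edge set into 1-factors and 2-factors. In \cite{GW20} this is called a partition-friendly weak multicycle colouring.

For even degree we use a classical theorem of Petersen. For completeness we recall its proof by way of K\H{o}nig's edge-colouring argument \cite{Kon16}.

\begin{thm}[Petersen \cite{Pet91}]\label{petersen}
For every $k\in\mathbb{N}$, the edge set of a finite or infinite $2k$-regular graph $\Gamma$ can be partitioned into $k$ many 2-factors.
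\end{thm}
\begin{proof}
Split each vertex into $k$ vertices of degree 2, and orient the resulting cycles and double rays. This orients $\Gamma$ so that $k$ edges enter and $k$ edges leave each vertex. Now split each vertex $x$ of $\Gamma$ into a vertex $x^+$ keeping the outgoing edges and a vertex $x^-$ keeping the incoming ones. We obtain a $k$-regular bipartite graph $B$ with edge set $E(\Gamma)$. In a proper $k$-edge-colouring of $B$, each colour occurs once at $x^+$ and once at $x^-$, and so forms a 2-factor of $\Gamma$.

By compactness it is enough to colour every finite subgraph of $B$, which we do edge by edge. If $pq$ is uncoloured, then some colour $a$ is absent at $p$ and some colour $b$ is absent at $q$. If $a\neq b$, swap $a$ and $b$ along the maximal path from $q$ coloured $a,b,a,\ldots$. This path avoids $p$, because it enters the side of $B$ containing $p$ only along edges coloured $a$. Now $a$ is absent at both $p$ and $q$, and we give $pq$ colour $a$.
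\end{proof}

\begin{lem}\label{factor}
Every vertex transitive graph $\Gamma$ has a factorisation.
\end{lem}
\begin{proof}
Suppose first that $\Gamma$ is simple, of degree $d$. If $d$ is infinite, apply Lemma~\ref{greedy}, and if $d$ is finite and even, apply Theorem~\ref{petersen}. If $d$ is odd, then every finite component has even order, so Corollary~\ref{locfin} applied to each component gives a perfect matching of $\Gamma$. Remove it and apply Theorem~\ref{petersen} to the remaining graph.

In general, let $m(x,y)$ be the cardinality of the set of edges joining $x$ to $y$, and number these edges by the ordinals $\alpha<m(x,y)$. By transitivity all vertices carry the same number of loops, so the loops with a given number form a 2-factor. The other edges numbered $\alpha$ form a simple spanning subgraph $\Gamma_\alpha$, in which distinct vertices $x,y$ are adjacent exactly when $m(x,y)>\alpha$. Automorphisms of $\Gamma$ preserve $m$, so each $\Gamma_\alpha$ is vertex transitive, and has a factorisation by the first paragraph. All these factors together form a factorisation of $\Gamma$.
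\end{proof}

\subsection{Factorisations and partite presentations}

The last step is the construction of \cite[Section~5.3]{GW20}, in which the graph serves as its own presentation graph.

\begin{prop}\label{present}
Every connected graph $\Gamma$ with a factorisation has a partite presentation.
\end{prop}
\begin{proof}
Let $X:=V(\Gamma)$, and let $\sU$ and $\sI$ be the sets of 2-factors and of 1-factors in the factorisation, respectively. Orient each $s\in\sU$ so that one edge enters and one edge leaves each vertex. Label the chosen directed edges by $s$ and their inverses by $s^{-1}$. For $s\in\sI$, label both directions of each edge of $s$ by $s=s^{-1}$. Then for every $t\in\sS\cup\sS^{-1}$, exactly one directed edge labelled $t$ leaves each vertex, and its inverse is labelled $t^{-1}$.

Let $\phi(s)(x)$ be the vertex reached from $x$ along the edge labelled $s$. Then $\phi(s)$ is a permutation of $X$, and for $s\in\sI$ it is an involution without fixed points. The action of $MF_P$ is transitive because $\Gamma$ is connected. Put $\sR_x:=\Stab(x)\setminus\{1\}$. This defines a partite presentation $P$, and sending each directed edge to the pair formed by its initial vertex and its label is an isomorphism from $\Gamma$ to $C(P)$.

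Every loop in $\sC(P)$ based at a vertex $x$ is homotopic to a closed walk in $C(P)$ without backtracking. If this walk is non-trivial, then it spells a non-empty reduced word fixing $x$, and so it bounds a 2-cell. Thus $\sC(P)$ is simply connected and is its own universal cover, which means that $\PCay(P)\cong C(P)\cong\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Lemma~\ref{factor} with Proposition~\ref{present}.
\end{proof}

\section{Conclusion}

In the proof of Lemma~\ref{key}, transitivity served only to supply a minimal uncoverable set containing $v$. Replacing $g(A)$ by any such set $A'$, and $N$ by a finite matching covering $A'\setminus\{v\}$, the same argument proves a statement about arbitrary graphs: if $A$ is a minimal uncoverable finite set, then no neighbour of $A$ outside $A$ belongs to a minimal uncoverable finite set. This can be viewed as a local form of Gallai's lemma.

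As in \cite{GW20}, the presentations we obtain have one class for each vertex. The problems raised in \cite[Section~8]{GW20}, on how few classes can be used, are not addressed by our argument.

\end{document}
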